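\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\CC{{\mathbb C}}\def\QQ{{\mathbb Q}}\def\PP{{\mathbb P}}\def\AA{{\mathbb A}}
\def\lr{{\mathcal{LR}}}\def\Li{{\mathcal L}}\def\Face{{\mathcal F}}
\def\hG{{\hat G}}\def\tG{{\tilde G}}\def\tT{{\tilde T}}\def\tB{{\tilde B}}
\def\tP{{\tilde P}}\def\tL{{\tilde L}}
\def\lg{{\mathfrak g}}\def\lp{{\mathfrak p}}\def\lie{{\mathfrak l}}
\def\quot{/\hspace{-.5ex}/}
\def\ss{{\rm ss}}\def\st{{\rm s}}\def\rk{\operatorname{rk}}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{theoi}{Theorem}
\renewcommand{\thetheoi}{\Alph{theoi}}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\square$\par\medskip}
\newenvironment{defin}{\par\medskip\noindent{\bf Definition.}}{\par\medskip}
\newenvironment{nota}{\par\noindent{\bf Notation.}}{\par\medskip}
\newenvironment{remark}{\par\medskip\noindent{\bf Remark.}}{\par\medskip}

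\begin{document}
\title{All the Faces of the Generalized\\ Littlewood--Richardson Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G\subset\hG$ be complex connected reductive groups, and let $\lr(\hG,G)$ be the cone generated by the pairs of dominant weights $(\hat\nu,\nu)$ such that $V_{\hat\nu}\otimes V_\nu$ has a nonzero $G$-invariant. Ressayre parametrized the faces of this cone that meet the interior of the dominant chamber. We parametrize bijectively all its faces, with no assumption on $G\subset\hG$, and we determine their dimensions and their inclusions. The parameters are Schubert problems whose degree attains an explicit lower bound. For the faces considered by Ressayre, this bound is one.
\end{abstract}

\section{Introduction}

Let $G\subset\hG$ be two complex connected reductive groups. We embed $G$ diagonally in $\tG=\hG\times G$, and we choose maximal tori $T\subset\tT$ of $G$ and $\tG$ and a Borel subgroup $\tB\supset\tT$ of $\tG$. The simple $\tG$-module of highest weight $\xi=(\hat\nu,\nu)$ is $V_\xi=V_{\hat\nu}\otimes V_\nu$. The dominant weights $\xi$ with $V_\xi^G\neq0$ generate a rational polyhedral cone $\lr=\lr(\hG,G)$. A face of $\lr$ is {\it regular} if it contains a strictly dominant weight.

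Assuming that $\lg$ and $\hat\lg$ have no common nonzero ideal, Ressayre \cite[Theorem~5]{R2} put the regular faces in bijection with the Levi-movable Schubert problems that have one solution and come from an admissible subtorus of $T$. He also gave their dimensions and inclusions. Regular faces have codimension at most $\rk G$, so they form only the top of the face lattice. The purpose of this article is to describe the whole lattice.

For tensor products of ${\rm GL}_n$-modules, this was done by Derksen and Weyman \cite[Theorem~5.1]{DW}, who described all the faces of the weight cone of a quiver without oriented cycles. Ressayre \cite{R3} reproved their theorem by Geometric Invariant Theory. He showed that, for any group, each face of a $G$-ample cone comes from a well covering pair, but he obtained a bijection only for quivers. For general groups, Montagard and Ressayre \cite{MR} studied some of the faces cut out by the walls of the dominant chamber. Belkale and Kiers \cite{BKi} and Kiers \cite{Ki} constructed generators of the regular faces by induction from Levi subgroups; the induced generators need not be extremal.

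\medskip
We now introduce our parameters. A {\it triple} $\tau=(Q,S,C)$ consists of a parabolic subgroup $Q\supset\tB$ of $\tG$, a subtorus $S$ of $T$, and an irreducible component $C$ of the fixed locus of $S$ in $X_Q=\tG/Q$. If $L$ and $\tL$ are the centralizers of $S$ in $G$ and $\tG$, then $C=\tL w^{-1}Q/Q$ for some $w$ in the Weyl group of $\tG$. The Weyl group $W$ of $G$ acts on triples by $u\tau=(Q,uSu^{-1},uC)$. Let $N_\tau$ be the stabilizer of $C$ in $N_G(S)$. The finite group $W_\tau=N_\tau/L$ acts faithfully on $S$. We set
$$
r_\tau:X^*(Q)_\QQ\longrightarrow X^*(S)_\QQ,\quad \xi\longmapsto (w^{-1}\xi)_{|S},
\qquad
\Face(\tau)=\lr\cap\ker r_\tau .
$$

A one parameter subgroup $\lambda$ of $S$ is {\it generic} if its centralizer in $\tG$ is $\tL$. It then defines parabolic subgroups $P\subset G$ and $\tP\subset\tG$, an embedding $\iota:G/P\to\tG/\tP$, and a Schubert variety $\Lambda=\overline{Qw\tP/\tP}$. Let $\beta_1,\dots,\beta_b$ be the weights of $S$ in $\lg/\lp$. Let $\gamma_1,\dots,\gamma_c$ be the restrictions to $S$ of the roots of $\tG$ that are roots of neither $\tP$ nor $w^{-1}Qw$. Thus $b=\dim G/P$ and $c=\operatorname{codim}\Lambda$. With $d=b-c$, we put
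$$
\deg(\tau,\lambda)=\int_{G/P}\iota^*[\Lambda]\cdot c_1(G/P)^d,\qquad
\delta(\tau,\lambda)=\sum_{u\in W_\tau}u\left(\frac{(\beta_1+\dots+\beta_b)^d\,\gamma_1\cdots\gamma_c}{\beta_1\cdots\beta_b}\right).
$$
If $d<0$, both are defined to be $0$.

A point $x\in C$ is {\it admissible} if $G_x$ is reductive and has $S$ as a maximal torus. The triple is {\it admissible} if a general point of $C$ is. In this case, we will see that the rational function $\delta(\tau,\lambda)$ is an integer and that $\deg(\tau,\lambda)\geq\delta(\tau,\lambda)$. We call $\tau$ {\it tight} if it is admissible and if, for some generic $\lambda$,
$$
\deg(\tau,\lambda)=\delta(\tau,\lambda)>0 .
$$

\begin{theoi}\label{thi:main}
Let $G\subset\hG$ be any two complex connected reductive groups.
\begin{enumerate}
\item The map $\tau\mapsto\Face(\tau)$ induces a bijection from the set of $W$-orbits of tight triples onto the set of all faces of $\lr$.
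\item For a tight triple $\tau=(Q,S,C)$, the face $\Face(\tau)$ spans $\ker r_\tau$, and
$$\dim\Face(\tau)=\rk X^*(Q)-\dim S^{W_\tau}.$$
\item For tight triples $\tau_1,\tau_2$, we have $\Face(\tau_1)\subset\Face(\tau_2)$ if and only if $Q_2\subset Q_1$ and there is $u\in W$ with
$$S_2\subset uS_1u^{-1}\quad\mbox{and}\quad uC_1\subset q(C_2),$$
where $q:X_{Q_2}\to X_{Q_1}$ is the projection.
\end{enumerate}
\end{theoi}

Admissibility is a condition of linear algebra at a general point. It can also be avoided: Theorem~\ref{th:equiv} characterizes tight triples using only root data and the vanishing of pullbacks of Schubert classes. When the stabilizer is a torus up to finite index, tightness has a simple form.

\begin{theoi}\label{thi:toral}
Assume that $G_x^\circ=S$ for general $x\in C$. Then $\tau$ is tight if and only if, for some generic $\lambda$,
$$\iota^*[\Lambda]=|W_\tau|\,[{\rm pt}].$$
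This Schubert problem is then Levi-movable. The regular faces correspond to the tight triples with $Q=\tB$. Such triples satisfy the assumption, and have $W_\tau=\{1\}$.
\end{theoi}

So the regular part of Theorem~\ref{thi:main} is Ressayre's parametrization. On the walls, the examples of Section~\ref{sec:tensor} show two new phenomena: a tight Schubert problem can have more than one solution, and it can fail to be Levi-movable.

The idea of labelling a face by the general closed orbit of a semistable locus is taken from \cite{R2,R3}, and Section~\ref{sec:face} adapts arguments from these papers. The new task is to decide which labels occur. We do this by a localization inequality (Proposition~\ref{prop:ineq}), and by showing that equality in it produces an invariant affine open subset of $X_Q$ (Proposition~\ref{prop:affine}).

\medskip
\noindent{\bf Convention.} We work over $\CC$, and cohomology has rational coefficients. The groups of characters and of one parameter subgroups of $H$ are $X^*(H)$ and $X_*(H)$. Faces are nonempty, and $\lr$ is one of its faces. The notation of the introduction is kept throughout. Statements of \cite{R2,R3,DW} are numbered as in their arXiv versions.

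\section{The cone and its line bundles}

\subsection{Flag varieties}

\begin{nota}
For $\xi\in X^*(Q)$, let $\Li_\xi$ be the $\tG$-line bundle on $X_Q$ such that $Q$ acts by $-\xi$ on the fiber at the base point. If $\xi$ is dominant, $Q_\xi$ is the largest parabolic subgroup containing $\tB$ to which $\xi$ extends.
\end{nota}

By the Borel--Weil theorem, $\Li_\xi$ has nonzero sections if and only if $\xi$ is dominant. Then $H^0(X_Q,\Li_\xi)=V_\xi^*$, and $\Li_\xi$ is the pullback of ${\mathcal O}(1)$ by a morphism $X_Q\to\PP(V_\xi)$, which is an embedding when $Q=Q_\xi$. Hence the face $\lr\cap X^*(Q)_\QQ$ is generated by the $\xi$ for which $\Li_\xi$ has a nonzero $G$-invariant section on $X_Q$. The nonvanishing locus of a section $\sigma$ on $X$ is denoted by $X_\sigma$.

\begin{lemma}\label{lem:pic}
Let $X=X_Q$.
\begin{enumerate}
\item The classes $c_1(\Li_\xi)$, for $\xi\in X^*(Q)$, span $H^2_G(X)$.
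\item Every nonempty $G$-stable affine open subset $U$ of $X$ is of the form $X_\sigma$, where $\sigma$ is a $G$-invariant section of some $\Li_\xi$ with $Q_\xi=Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each line bundle on $X$ has a power of the form $\Li_\xi$, and each character of $G$ extends to $\tG$. The first assertion thus follows from the exact sequence $X^*(G)_\QQ\to H^2_G(X)\to H^2(X)$. Since two linearizations of a line bundle differ by a character, we also see that each $G$-linearized line bundle has a power equivariantly isomorphic to some $\Li_\xi$.

As $U$ is affine, $X\setminus U$ is a divisor. It is $G$-stable, so a multiple of it is the divisor of an invariant section $\sigma$ of some $\Li_\xi$. This section is pulled back from $X_{Q_\xi}$, so $U$ is a union of fibers of $X\to X_{Q_\xi}$. These fibers are complete and connected, so they are points.
\end{proof}

\subsection{Semistable points}

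Let $\xi$ be an integral point of $\lr$, and let $X=X_{Q_\xi}$. The semistable locus $X^\ss$ is the union of the affine open sets $X_\sigma$, where $\sigma$ runs over the invariant sections of the $\Li_{n\xi}$ with $n>0$. We denote its quotient by $\pi:X^\ss\to M$. The variety $M$ is irreducible, and each $X_\sigma$ is the preimage of an open subset of $M$. Each fiber of $\pi$ contains a unique closed orbit, whose stabilizers are reductive. For each point $y$ of the fiber, there is $\mu\in X_*(G)$ such that $\lim_{t\to0}\mu(t)y$ lies in that orbit \cite[Theorem~1.4]{Ke}.

\section{Two results of Luna}

\begin{theo}[Luna \cite{Lu2}]\label{th:luna}
Let $Y$ be an affine $G$-variety, and let $S$ be a subtorus of $G$ with centralizer $L$. The morphism $Y^S\quot L\to Y\quot G$ is finite. For $y\in Y^S$, the orbit $Gy$ is closed if and only if $Ly$ is closed.
\end{theo}

Let $C$ be a component of $X^S$, and let $C^\ss=C\cap X^\ss$. Applying the theorem to the sets $X_\sigma$, we get two facts. First, $\pi(C^\ss)$ is closed in $M$. Second, if a fiber of $\pi$ meets $C$, then so does its closed orbit.

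The next lemma is the first step in the construction of \'etale slices \cite{Lu1}. We include the proof, because we have no affine invariant neighborhood to start from.

\begin{lemma}\label{lem:etale}
Let $U$ be a $G$-stable open subset of $X=X_Q$ containing a point $x$ with reductive stabilizer $H$. There exist a nonempty smooth affine $G$-variety $Y$ and an \'etale equivariant morphism $\phi:Y\to U$.
\end{lemma}

\begin{proof}
Embed $X$ equivariantly in a projective space. In large degree, the forms vanishing on $X\setminus U$ make up an $H$-module, and they do not all vanish at $x$. So some $H$-eigenvector among them is nonzero at $x$. This gives an affine $H$-stable neighborhood $A\subset U$ of $x$.

Choose an $H$-equivariant morphism $A\to T_xX$ sending $x$ to $0$, with differential the identity at $x$. Let $\Sigma$ be the preimage of an $H$-stable complement to $\lg\cdot x$. Then $\Sigma$ is smooth at $x$, and $G\times_H\Sigma\to U$ is \'etale at $[1:x]$. After removing from $\Sigma$ the zeros of an $H$-invariant function that is nonzero at $x$, both properties hold everywhere. We take $Y=G\times_H\Sigma$.
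\end{proof}

\section{The Schubert problem of a triple}

In this section, we fix a triple $\tau=(Q,S,C)$ and a generic $\lambda\in X_*(S)$, and we write $X=X_Q$.

\subsection{Dominant pairs}

\begin{nota}
Let $C^+=\tP w^{-1}Q/Q$ be the set of $y\in X$ such that $p(y)=\lim_{t\to0}\lambda(t)y$ lies in $C$. The map $p:C^+\to C$ is an affine space bundle \cite{BB}. We set
$$
Z=\{(gP,y)\in G/P\times X\ :\ g^{-1}y\in\overline{C^+}\}\simeq G\times_P\overline{C^+}.
$$
We denote by $\eta:Z\to X$ the projection, and by $\Phi_y\subset G/P$ its fiber over $y$. Following \cite{R1}, the pair $(C,\lambda)$ is {\it dominant} if $\eta$ is surjective.
\end{nota}

The variety $Z$ is irreducible of codimension $c$. For $x\in C$, the weights of $S$ in $T_xX/T_xC^+$ are the $\gamma_i$. If $y=\tilde gQ$, then $\Phi_y=\iota^{-1}(\tilde g\Lambda)$. By Kleiman's theorem \cite{Kl}, there is a dense open subset $X_0$ of $X$ over which $\Phi_y$ is empty or of pure dimension $d$, and represents $\iota^*[\Lambda]$. Since $c_1(G/P)$ is ample,
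\begin{equation}\label{eq:dom}
(C,\lambda)\mbox{ is dominant}\iff\iota^*[\Lambda]\neq0\iff\deg(\tau,\lambda)>0 .
\end{equation}

Let $\xi\in X^*(Q)$ be dominant, and let $V_j$ be the subspace of $V_\xi$ on which $\lambda$ has weight $j$. The torus $S$ acts by $r_\tau(\xi)$ on the lines of $V_\xi$ above $C$. Put $m=\langle\lambda,r_\tau(\xi)\rangle$. The lines above $\overline{C^+}$ lie in $V_{\geq m}$, and $p$ is induced by the projection $V_{\geq m}\to V_m$. The following lemma is standard; see \cite[Lemma~1]{R3}.

\begin{lemma}\label{lem:face}
If $(C,\lambda)$ is dominant, then $\Face(\tau)$ is a face of $\lr$. If moreover $\xi\in\Face(\tau)$ is integral, no nonzero invariant section of $\Li_\xi$ vanishes identically on $C$.
\end{lemma}

\begin{proof}
Let $\xi\in X^*(Q)$, and let $\sigma\in(V_\xi^*)^G$ be nonzero. As $GC^+$ is dense, $\sigma$ is nonzero on $C^+$. Since $\sigma$ kills $V_j$ for $j\neq0$, we get $m\leq0$. If $m=0$, then $\sigma$ is nonzero on $C$, and its $S$-invariance forces $r_\tau(\xi)=0$. So $\Face(\tau)$ is the subset of $\lr\cap X^*(Q)_\QQ$ on which the nonpositive linear form $\langle\lambda,r_\tau(\cdot)\rangle$ vanishes.
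\end{proof}

\subsection{The evident solutions}

For $x\in C$, the fiber $\Phi_x$ is stable by $G_x$ and contains the points $nP$ with $n\in N_\tau$. Since $N_\tau\cap P=L$, there are $|W_\tau|$ such points. Each is isolated in $(G/P)^S$, because the $\beta_i$ are nonzero. We set
$$
\Phi'_x=G_x^\circ N_\tau P/P\subset\Phi_x .
$$

\begin{lemma}\label{lem:evident}
Let $x\in C$.
\begin{enumerate}
\item For $n\in N_\tau$, the orbit $G_x^\circ nP/P$ is open in $\Phi_x$.
\item If $x$ is admissible, $\Phi_x'$ is also closed, and its $S$-fixed points are the $nP$. In this case, $\Phi_x=\Phi'_x$ if and only if $\Phi_x^S\subset N_\tau P/P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $x$ by $n^{-1}x$, we may assume $n=1$ in the first assertion. The Zariski tangent space at $P$ of the scheme $\eta^{-1}(x)$ is the kernel of
\begin{equation}\label{eq:tangent}
\lg/\lp\longrightarrow T_xX/T_xC^+ .
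\end{equation}
This map is the part of negative $\lambda$-weight of the $S$-equivariant map $\lg\to T_xX$. So its kernel is the image of $\lg_x$, which is the tangent space to the orbit. The orbit is therefore open.

If $x$ is admissible, $G_x^\circ\cap nPn^{-1}$ is the parabolic subgroup of $G_x^\circ$ defined by $n\lambda n^{-1}\in X_*(S)$. So the orbit is closed, and its $S$-fixed points are permuted transitively by $N_{G_x^\circ}(S)$. This group fixes $x$, hence is contained in $N_\tau$. Finally, $\Phi_x\setminus\Phi'_x$ is complete and $S$-stable, so it is empty if it has no fixed point.
\end{proof}

\subsection{An inequality}

Let $x\in C$ be admissible, and put $\Phi''_x=\Phi_x\setminus\Phi'_x$. The equivariant class $[Z]$ is a class with supports in $Z$. Its restriction to $G/P\times\{x\}$ is a class $z\in H^{2c}_S(G/P)$ with supports in $\Phi_x$, whose nonequivariant image is $\iota^*[\Lambda]$. By Lemma~\ref{lem:evident}, it splits as $z=z'+z''$, with supports in $\Phi_x'$ and $\Phi_x''$ respectively.

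The variety $Z$ is smooth at $(P,x)$, with normal space $T_xX/T_xC^+$. Hence $z'$ restricts to $\gamma_1\cdots\gamma_c$ at $P$, and likewise to $n(\gamma_1\cdots\gamma_c)$ at $nP$. It restricts to zero on the other components of $(G/P)^S$, which are disjoint from $\Phi'_x$. For $\alpha\in H_G^*(G/P)$, the localization formula \cite{AB} therefore gives
\begin{equation}\label{eq:loc}
\int_{G/P}z'\cdot\alpha=\sum_{u\in W_\tau}u\left(\alpha_{|P}\,\frac{\gamma_1\cdots\gamma_c}{\beta_1\cdots\beta_b}\right)\quad\mbox{in }H_S^*({\rm pt}).
\end{equation}

\begin{prop}\label{prop:ineq}
Let $x\in C$ be admissible. Then $\delta(\tau,\lambda)$ is an integer, and $\deg(\tau,\lambda)\geq\delta(\tau,\lambda)$. If $(C,\lambda)$ is dominant, equality holds if and only if $\Phi_x=\Phi'_x$.
\end{prop}

\begin{proof}
We may assume $d\geq0$. Put $\kappa=c_1(G/P)$, so that $\kappa_{|P}=\beta_1+\dots+\beta_b$. By \eqref{eq:loc}, $\delta(\tau,\lambda)=\int z'\kappa^d$. This integral has degree zero and the classes are integral, so it is an integer and can be computed nonequivariantly. Thus
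$$\deg(\tau,\lambda)-\delta(\tau,\lambda)=\int_{G/P}z''\kappa^d,$$
which vanishes if $\Phi''_x$ is empty.

Choose disjoint neighborhoods $O'$ and $O''$ of $\Phi'_x$ and $\Phi''_x$ in $G/P$, for the classical topology. Since $\eta$ is proper, there is a ball $\Omega$ around $x$ such that $\Phi_y\subset O'\cup O''$ for all $y\in\Omega$. Then $Z''=Z\cap(O''\times\Omega)$ is open and closed in $\eta^{-1}(\Omega)$, so it has a class in $H^{2c}(G/P\times\Omega)=H^{2c}(G/P)$. Restricting to $x$, we see that this class is $z''$. Restricting to $y\in\Omega\cap X_0$, we see that it is the class of $\Phi_y\cap O''$, which is a union of components of $\Phi_y$. Hence $\int z''\kappa^d\geq0$, with strict inequality if $\Phi_y\cap O''$ is nonempty for some such $y$.

Assume that $\eta$ is surjective and that $\Phi_x''$ is nonempty. Then $Z''$ is a nonempty classical open subset of the irreducible variety $Z$. It must meet the nonempty Zariski open set $\eta^{-1}(X_0)$, so the inequality is strict.
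\end{proof}

\section{The triple of a face}\label{sec:face}

\subsection{General closed orbits}

Let $\xi$ be an integral point of $\lr$, and let $\tau=(Q,S,C)$ be a triple with $Q=Q_\xi$. Let $C^\st$ be the set of admissible points of $C^\ss$ whose $G$-orbit is closed in $X^\ss$. A torus in a reductive group is maximal if and only if it has finite index in its centralizer. So, by Theorem~\ref{th:luna}, $C^\st$ is the set of points of $C^\ss$ with closed orbit and finite stabilizer under $L/S$. In particular, it is open in $C$.

\begin{defin}
The triple $\tau$ is {\it attached to} $\xi$ if $Q=Q_\xi$, $C^\st\neq\emptyset$ and $\pi(C^\ss)=M$.
\end{defin}

\begin{prop}\label{prop:attached}
Every integral point $\xi$ of $\lr$ has an attached triple. Any triple $\tau$ attached to $\xi$ is admissible, and has the following properties.
\begin{enumerate}
\item For all $x\in C^\st$ and all generic $\lambda$, we have $\Phi_x=\Phi'_x$.
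\item For some generic $\lambda$, the pair $(C,\lambda)$ is dominant.
\item The set $\Face(\tau)$ is the face of $\lr$ containing $\xi$ in its relative interior. It spans $\ker r_\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
Each closed orbit of $X^\ss$ contains a point $x$ such that $T_x^\circ$ is a maximal torus of $G_x$, and there are finitely many tori of the form $T_x^\circ$. So $M$ is covered by finitely many closed sets $\pi(C^\ss)$ with $C^\st\neq\emptyset$. One of them equals $M$, which gives an attached triple. An attached triple is admissible because $C^\st$ is open.

1. By Lemma~\ref{lem:evident}, it is enough to consider an $S$-fixed point $gP$ of $\Phi_x$. Since $(G/P)^S=\bigcup_{u\in W}LuP/P$, we may choose $g$ so that $S'=g^{-1}Sg$ lies in $T$. The point $y=g^{-1}x$ is semistable and lies in $\overline{C^+}$.

As $C^\ss\neq\emptyset$, we have $r_\tau(\xi)=0$. So a nonzero vector $v$ above $y$ lies in $V_{\geq0}$, and its component $v_0\in V_0$ lies in the affine cone over $C$. Invariant polynomials take the same values at $v$ and $v_0$. Hence $v_0\neq0$, $y\in C^+$, and $p(y)$ is semistable. Since $Gx$ is closed in $X^\ss$, it follows that $p(y)\in Gx$.

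The torus $S'$ fixes $y$ and commutes with $\lambda$, so $SS'$ fixes $p(y)$. But $G_{p(y)}$ has rank $\dim S$, so $S'=S$. Now $y$ is fixed by $\lambda$, whence $y=p(y)\in C$. The components $g^{-1}C$ and $C$ of $X^S$ both contain $y$, so they are equal, and $g\in N_\tau$.

2. The set $\pi(C^\st)$ contains a dense open subset of $M$. Let $y\in X^\ss$ map to this subset. After translating $y$ by $G$, we can find $\mu\in X_*(G)$ such that $x=\lim_{t\to0}\mu(t)y$ lies in $C^\st$. The image of $\mu$ lies in $G_x$, so after a further translation by $G_x$ we have $\mu\in X_*(S)$.

Decompose a vector of $V_\xi$ above $y$ into $S$-weight vectors. One of them lies above $x$, and all the others have strictly larger weight for $\mu$. This remains true for every rational one parameter subgroup of $S$ close to $\mu$. So $y\in C^+$ for some generic $\lambda$. As $\lambda$ varies, there are only finitely many closed sets $\eta(Z)$, and their union is dense. One of them is $X$.

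3. By 2 and Lemma~\ref{lem:face}, $\Face(\tau)$ is a face, and it contains $\xi$. Let $\zeta\in X^*(Q)$ satisfy $r_\tau(\zeta)=0$. Pick $x\in C^\st$ and an invariant section $\sigma$ of some $\Li_{m\xi}$ with $x\in X_\sigma$. The group $G_x$ acts on the fiber of $\Li_\zeta$ by a character that is trivial on a maximal torus, hence of finite order $n$. So $\Li_{n\zeta}$ has a nonzero invariant section on the closed orbit $Gx$. It extends to an invariant section on the affine variety $X_\sigma$. Its product with $\sigma^k$ extends to $X$ for large $k$. Thus $n\zeta+km\xi\in\Face(\tau)$. As $\zeta$ is arbitrary, $\xi$ is an interior point of $\Face(\tau)$ in $\ker r_\tau$.
\end{proof}

\subsection{Inclusion of faces and uniqueness}

\begin{prop}\label{prop:incl}
Let $\tau_1,\tau_2$ be attached to $\xi_1,\xi_2$. Then $\Face(\tau_1)\subset\Face(\tau_2)$ if and only if $Q_2\subset Q_1$ and, for some $u\in W$, $S_2\subset uS_1u^{-1}$ and $uC_1\subset q(C_2)$. In particular, $\Face(\tau_1)=\Face(\tau_2)$ if and only if $\tau_2\in W\tau_1$.
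\end{prop}

\begin{proof}
Under the stated conditions, for $\zeta\in X^*(Q_1)$, the character $r_{\tau_2}(\zeta)$ is the restriction of $u\,r_{\tau_1}(\zeta)$ to $S_2$. So the conditions are sufficient.

Conversely, assume that $\xi_1\in\Face(\tau_2)$. Then $\xi_1$ is a character of $Q_2$, so $Q_2\subset Q_1$. The $\tL_2$-orbit $C'=q(C_2)$ is a component of the fixed locus of $S_2$ in $X_{Q_1}$. By Lemma~\ref{lem:face} applied to $\tau_2$, no nonzero invariant section of a power of $\Li_{\xi_1}$ vanishes on $C'$. So, in the quotient $M$ defined by $\xi_1$, the closed set $\pi(C'^{\,\ss})$ is everything. Hence every closed orbit meets $C'$.

Pick $x\in C_1^\st$ and $g\in G$ with $gx\in C'$. Then $g^{-1}S_2g\subset G_x$. Multiplying $g$ on the right by an element of $G_x$, we get $S_2\subset gS_1g^{-1}$. Now $T$ and $gTg^{-1}$ are maximal tori of $L_2$. Multiplying $g$ on the left by an element of $L_2$, we get $g\in N_G(T)$, and both $gx\in C'$ and $S_2\subset gS_1g^{-1}$ still hold. Finally, $gC_1$ is connected, is fixed pointwise by $S_2$, and meets $C'$. So it is contained in $C'$.

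If the two faces are equal, then $Q_1=Q_2$ and $\dim S_1=\dim S_2$, and the inclusions above are equalities.
\end{proof}

\section{The face of a triple}

\subsection{Stability for the anticanonical bundle}

Let $\tau$ be a triple. The variety $C$ is a flag variety of $\tL$, on which $L/S$ acts.

\begin{nota}
Let $\mu\in X_*(T)$, and let $D$ be a component of $C^\mu$. Its attracting cell $D^+\subset C$ is an orbit of the parabolic subgroup of $\tL$ defined by $\mu$. The pair $(D,\mu)$ is {\it $L$-dominant} if $LD^+$ is dense in $C$. We denote by $k(D,\mu)$ the sum of the weights of $\mu$ in $T_yC$, for $y\in D$.
\end{nota}

The next lemma is the analogue of Schofield's theorem that a Schur root is stable for its canonical weight \cite[Theorem~6.1]{Sc}. The filtered count of tangent spaces in the proof is in the spirit of \cite{BK}.

\begin{lemma}\label{lem:anticanonical}
The following are equivalent:
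\begin{enumerate}
\item $L_x^\circ=S$ for general $x\in C$;
\item $k(D,\mu)>0$ for every $L$-dominant pair $(D,\mu)$ with $\mu\notin X_*(S)$;
\item $C$ has stable points for the group $L/S$ and the line bundle $\det TC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Stable points have finite stabilizers, so 3 implies 1. By the Hilbert--Mumford criterion, the nonstable locus is the union of the sets $LD^+$ with $\mu\notin X_*(S)$ and $k(D,\mu)\leq0$. There are finitely many such sets, so 2 implies 3.

Assume 1, and let $(D,\mu)$ be $L$-dominant with $\mu\notin X_*(S)$. Put $\bar\lie=\operatorname{Lie}(L/S)$. For general $y\in D^+$, the map $\bar\lie\to T_yC$ is injective, and $\bar\lie\cdot y+T_yD^+=T_yC$ by generic smoothness. Let $\ell_{\geq j}$ and $t_{\geq j}$ be the numbers of weights of $\mu$ that are $\geq j$ in $\bar\lie$ and in the tangent space of $C$ at a point of $D$. Define $\ell_{\leq j}$ and $t_{\leq j}$ similarly.

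The subspace $F_j=\tilde\lie_{\geq j}\cdot y$ of $T_yC$ has dimension $t_{\geq j}$, because the parabolic subgroup of $\tL$ defined by $\mu$ preserves $\tilde\lie_{\geq j}$ and is transitive on $D^+$. Moreover $F_0=T_yD^+$. For $j\geq1$, the map $\bar\lie_{\geq j}\to F_j$ is injective, and the map $\bar\lie/\bar\lie_{\geq1-j}\to T_yC/F_{1-j}$ is surjective. Hence
$$
t_{\geq j}\geq\ell_{\geq j}=\ell_{\leq-j}\geq t_{\leq-j},\qquad
k(D,\mu)=\sum_{j\geq1}(t_{\geq j}-t_{\leq-j})\geq0 .
$$

Suppose that $k(D,\mu)=0$. Then $t_{\geq1}=\ell_{\geq1}$. The fiber of $D^+\to D$ through $y$ is an affine space of dimension $t_{\geq1}$. So the orbit of $y$ under the unipotent group with Lie algebra $\lie_{\geq1}$ is open in this fiber. It is also closed, as is any orbit of a unipotent group in an affine variety. It therefore contains a point fixed by $\mu$, which contradicts $L_y^\circ=S$.
\end{proof}

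\subsection{An invariant affine open subset}

\begin{prop}\label{prop:affine}
Let $\tau$ be admissible, and let $\lambda$ be generic. Assume that $(C,\lambda)$ is dominant and that $\Phi_x=\Phi'_x$ for general $x\in C$. Then $\tau$ is attached to some integral point of $\lr$.
\end{prop}

\begin{proof}
{\it Step 1: an affine open subset of $C$.}
By Lemma~\ref{lem:anticanonical}, there is a proper closed $N_\tau$-stable subset $A$ of $C$ outside which every point $x$ is stable for $\det TC$, is admissible, and satisfies $\Phi_x=\Phi'_x$. Consider the affine cone over the anticanonical embedding of $C$. The $N_\tau$-orbit of a nonzero vector above a point of $C\setminus A$ is closed, and disjoint from the cone over $A$ and from the origin. So some nonzero $N_\tau$-invariant section of a positive power of $\det TC$ vanishes on $A$.

Its nonvanishing locus $C_1$ is affine and $N_\tau$-stable. The $L$-orbits in $C_1$ all have the same dimension, so they are closed in $C_1$. Consequently, every proper closed $N_\tau$-stable subset of $C_1$ is contained in the zero set of a nonzero $N_\tau$-invariant function.

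\smallskip
{\it Step 2: open subsets of $X$.}
For a nonempty $N_\tau$-stable open subset $C'$ of $C_1$, set
$$
Z(C')=G\times_Pp^{-1}(C'),\qquad U(C')=X\setminus\eta\big(Z\setminus Z(C')\big).
$$
These are $G$-stable open subsets of $Z$ and $X$. For $x\in C'$, the equality $\Phi_x=\Phi_x'$ says that each point of $\eta^{-1}(x)$ has the form $[hn:n^{-1}x]$, with $h\in G_x^\circ$ and $n\in N_\tau$. Such a point lies in $Z(C')$, so $C'\subset U(C')$. Since $U(C')$ is open and $G$-stable, it contains $Gp^{-1}(C')$. Therefore $\eta^{-1}(U(C'))=Z(C')$. It follows that
$$
U(C')=Gp^{-1}(C'),\qquad U(C')\cap C=C',
$$
and that $\eta:Z(C')\to U(C')$ is proper and surjective.

\smallskip
{\it Step 3: lifting the cell to an affine $G$-variety.}
The points of $C_1$ have reductive stabilizers. So Lemma~\ref{lem:etale} gives an \'etale equivariant morphism $\phi:Y\to U(C_1)$, with $Y$ smooth and affine. The image of $\phi$ is open and $G$-stable, so it meets $p^{-1}(C_1)$; we may take it to contain a point of $C_1$, as the proof of that lemma shows. Let $C_Y=\phi^{-1}(C)$. It is nonempty, $N_\tau$-stable and \'etale over $C_1$. The fibers of $\phi$ are finite, so $S$ fixes $C_Y$ pointwise, and $C_Y$ is open and closed in $Y^\lambda$.

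Since $Y$ is affine, the set $C_Y^+$ of points whose limit under $\lambda$ exists and lies in $C_Y$ is closed in $Y$. It is $P$-stable, and smooth by \cite{BB}. We claim that
$$
\psi:C_Y^+\longrightarrow C_Y\times_{C_1}p^{-1}(C_1),\qquad y\longmapsto\big(\lim_{t\to0}\lambda(t)y,\ \phi(y)\big)
$$
is an isomorphism. Both sides are affine, and $\lambda$ contracts them onto $C_Y$. So their coordinate rings are nonnegatively graded, with $\CC[C_Y]$ in degree zero. As $\phi$ is \'etale, $\psi$ induces an isomorphism between the normal bundles of $C_Y$. By the graded Nakayama lemma, $\psi$ is a closed immersion. The two sides are smooth of the same dimension, and each of their components meets $C_Y$. The claim follows.

The largest open subset of $C_1$ over which $C_Y\to C_1$ is finite is nonempty and $N_\tau$-stable. By Step~1, it contains the nonvanishing locus $C_2$ of a nonzero $N_\tau$-invariant function $f\in\CC[C_1]$. Let $E\subset C_Y^+$ be the nonvanishing locus of the $P$-invariant function $f\circ p\circ\phi$. By the claim, $\phi:E\to p^{-1}(C_2)$ is finite and surjective.

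\smallskip
{\it Step 4: $U=U(C_2)$ is affine.}
The map $y\mapsto(y,1/f(p(\phi(y))))$ identifies $E$ with a closed $P$-stable subvariety of $Y\times\AA^1$, where $G$ acts trivially on $\AA^1$. Since $G/P$ is complete, $Y'=GE$ is closed in $Y\times\AA^1$, hence affine. We have a commutative square of surjective morphisms
$$
\begin{array}{ccc}
G\times_PE&\longrightarrow&Z(C_2)\\
\downarrow&&\downarrow\\
Y'&\longrightarrow&U,
\end{array}
$$
where the bottom arrow is induced by $\phi$. The top arrow is finite and the right arrow is proper. As the left arrow is surjective, the bottom arrow is proper. Its source is affine, so it is finite. By Chevalley's theorem, the image of an affine variety under a finite surjective morphism is affine \cite[6.7.1]{EGA}. So $U$ is affine.

\smallskip
{\it Step 5: conclusion.}
By Lemma~\ref{lem:pic}, $U=X_\sigma$ for an invariant section $\sigma$ of some $\Li_\xi$ with $Q_\xi=Q$. For $x\in C_2$, the orbit $Lx$ is closed in $C_2=U\cap C$. By Theorem~\ref{th:luna}, $Gx$ is closed in $U$, and hence in $X^\ss$. So $C_2\subset C^\st$. Moreover $U=Gp^{-1}(C_2)$ gives $\pi(C_2)=\pi(U)$, which is dense in $M$. Thus $\tau$ is attached to $\xi$.
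\end{proof}

\section{The parametrization}

\subsection{Characterizations of tight triples}

We write $C^+_\mu$ for the cell $C^+$ when the generic one parameter subgroup $\mu$ has to be specified.

\begin{theo}\label{th:equiv}
For a triple $\tau$, the following are equivalent.
\begin{enumerate}
\item The triple $\tau$ is attached to an integral point of $\lr$.
\item The triple $\tau$ is tight.
\item There is a generic $\lambda$ such that:
\begin{enumerate}
\item $(C,\lambda)$ is dominant;
\item $k(D,\mu)>0$ for every $L$-dominant pair $(D,\mu)$ with $\mu\notin X_*(S)$;
\item for $\mu=\pm\lambda$ and $u\in W$, if some $L$-dominant pair $(D,u\mu)$ satisfies $D\subset u\overline{C_\mu^+}$, then $u\tau=\tau$.
\end{enumerate}
\end{enumerate}
\end{theo}

\begin{proof}
Propositions~\ref{prop:attached} and~\ref{prop:ineq}, together with \eqref{eq:dom}, show that 1 implies 2. Propositions~\ref{prop:ineq} and~\ref{prop:affine} give the converse.

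We now interpret (c), say for $\mu=\lambda$. The set $K_u=C\cap u\overline{C^+}$ is closed, and stable by the parabolic subgroup of $\tL$ defined by $u\lambda$. So it is the union of the cells $D^+$ for $u\lambda$ with $D\subset K_u$, and $LK_u$ is closed. For $x\in C$, the fiber $\Phi_x$ meets $LuP/P$ if and only if $x\in LK_u$. For general $x$, this means that $K_u$ contains the component $D$ of an $L$-dominant pair $(D,u\lambda)$.

On the other hand, $LuP/P$ is one of the points $nP$, with $n\in N_\tau$, if and only if $u\tau=\tau$. Indeed, we can choose $n$ in $N_G(T)$ without changing $nL$, and $P\cap N_G(T)\subset L$. So (c) says exactly that $\Phi_x^S\subset N_\tau P/P$ for general $x\in C$, both for $\lambda$ and for $-\lambda$. Proposition~\ref{prop:attached} and Lemmas~\ref{lem:evident} and~\ref{lem:anticanonical} now show that 1 implies 3.

Assume 3, and let $x\in C$ be general. By Lemma~\ref{lem:anticanonical}, $L_x^\circ=S$. The closure of $G_x^\circ P/P$ lies in $\Phi_x$ and contains a closed $G_x^\circ$-orbit. This orbit has an $S$-fixed point, which is some $nP$. By Lemma~\ref{lem:evident} the orbit is open in $\Phi_x$, so it equals $G_x^\circ P/P$. Thus $G_x^\circ\cap P$ is parabolic in $G_x^\circ$, and $P$ contains the unipotent radical of $G_x^\circ$. The same holds for the opposite parabolic subgroup. So this radical lies in $L_x^\circ=S$ and is trivial.

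Hence $x$ is admissible, and $\Phi_x=\Phi_x'$ by Lemma~\ref{lem:evident}. Proposition~\ref{prop:affine} gives 1.
\end{proof}

\begin{remark}
Condition 3 does not mention stabilizers. As in \eqref{eq:dom}, $L$-dominance is the nonvanishing of the pullback of a Schubert class, here for the pair $L\subset\tL$. The inclusion in (c) is a relation in the Bruhat order. Condition (b) amounts to finitely many inequalities, since $L$-dominance depends only on the signs of the roots of $\tL$ on $\mu$.

Also, Proposition~\ref{prop:attached}(1) holds for all generic $\lambda$. So the tightness of an admissible triple may be tested on any one generic $\lambda$ with $\deg(\tau,\lambda)>0$.
\end{remark}

\subsection{Proof of Theorem~\ref{thi:main}}

By Theorem~\ref{th:equiv}, the tight triples are the attached ones. Every face has an integral point in its relative interior. So Proposition~\ref{prop:attached} shows that $\tau\mapsto\Face(\tau)$ maps the tight triples onto the set of faces, and that $\Face(\tau)$ spans $\ker r_\tau$. Proposition~\ref{prop:incl} gives the injectivity modulo $W$ and the third assertion.

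It remains to prove that the image of $r_\tau$ is $X^*(S)_\QQ^{W_\tau}$. The image is $W_\tau$-invariant pointwise, because $N_\tau$ permutes the lines above $C$. Conversely, let $\chi\in X^*(S)_\QQ$ be $W_\tau$-invariant. Choose $\lambda$ with $\deg(\tau,\lambda)=\delta(\tau,\lambda)>0$, and an admissible point $x\in C$. By Proposition~\ref{prop:ineq}, $z=z'$.

Since $S$ is central in $L$, $\chi$ extends to a rational character of $P$. So there is $\alpha\in H^2_G(G/P)$ whose restriction to the $S$-fixed point $P$ is $\chi$. Let $\theta\in H^2_G(X)$ be the pushforward of $[Z]\cdot\alpha\cdot c_1(G/P)^d$ along $G/P\times X\to X$. By \eqref{eq:loc}, the restriction of $\theta$ to the $S$-fixed point $x$ is $\delta(\tau,\lambda)\,\chi$. By Lemma~\ref{lem:pic}, $\theta=c_1(\Li_\zeta)$ for some $\zeta\in X^*(Q)_\QQ$. Hence $\delta(\tau,\lambda)\,\chi=-r_\tau(\zeta)$, and $\chi$ lies in the image. \hfill$\square$

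\subsection{Proof of Theorem~\ref{thi:toral}}

Assume that $G_x^\circ=S$ for general $x\in C$. Then $\tau$ is admissible, and the map \eqref{eq:tangent} is injective. Hence $d\leq0$, and $\deg(\tau,\lambda)>0$ forces $d=0$. If $d=0$, the map \eqref{eq:tangent} is bijective, which is the definition of Levi-movability \cite{BK}. In this case the $\beta_i$ and the $\gamma_i$ coincide up to order, and $\delta(\tau,\lambda)=|W_\tau|$. This proves the first two claims.

If $\tau$ is attached to $\xi$, then $Q=Q_\xi$ and $\xi$ lies in the relative interior of $\Face(\tau)$. So $\Face(\tau)$ is regular if and only if $Q=\tB$. In that case $G_x^\circ$ is both solvable and reductive, so it equals $S$. Moreover $r_\tau$ is surjective, so $W_\tau$ acts trivially on $S$ and is the trivial group. \hfill$\square$

\section{Application to the tensor product cone}\label{sec:tensor}

Let $G$ be semisimple, let $s\geq2$, and take $\hG=G^{s-1}$, so that $\tG=G^s$. Then $\lr$ is generated by the $(\nu_1,\dots,\nu_s)$ such that $V_{\nu_1}\otimes\cdots\otimes V_{\nu_s}$ has a nonzero invariant. The center of $L$ acts trivially on $C$, so in an admissible triple $S$ is the connected center of $L$.

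We therefore consider data $\tau=(L,(Q_i),(w_i))$, where $L\supset T$ is a Levi subgroup with connected center $S$, the $Q_i$ are standard parabolic subgroups of $G$, and $w_i\in W_{Q_i}\backslash W/W_L$. The group $W$ acts on them by conjugating $L$ and by $w_i\mapsto w_iu^{-1}$. The group $W_\tau$ is the stabilizer of the $s$ double cosets in $N_W(W_L)/W_L$. Theorem~\ref{thi:main} becomes the following statement.

\begin{theo}
The faces of the tensor product cone correspond bijectively to the $W$-orbits of data $\tau$ such that:
\begin{enumerate}
\item the stabilizer in $G$ of a general point of $\prod_iLw_i^{-1}Q_i/Q_i$ is reductive of rank $\dim S$;
\item for some parabolic subgroup $P=P(\lambda)$ with Levi subgroup $L$,
$$
\int_{G/P}c_1(G/P)^d\prod_{i=1}^s\,[\overline{Q_iw_iP/P}]=\delta(\tau,\lambda)>0 .
$$
\end{enumerate}
The face of $\tau$ consists of the points of $\lr$ such that $\nu_i\in X^*(Q_i)_\QQ$ for all $i$ and $\sum_iw_i^{-1}\nu_i$ is trivial on $S$. Its dimension is $\sum_i\rk X^*(Q_i)-\dim S^{W_\tau}$. It is contained in the face of $\tau'$ if and only if, after acting on $\tau$ by $W$, we have $L\subset L'$ and, for all $i$,
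$$Q_i'\subset Q_i\quad\mbox{and}\quad W_{Q_i}w_iW_{L'}=W_{Q_i}w'_iW_{L'}.$$
\end{theo}

In particular, the extremal rays are the data with $\sum_i\rk X^*(Q_i)=\dim S^{W_\tau}+1$. So, for any $s$, an extremal ray involves at most $\rk G+1$ fundamental weights in all its factors together. For ${\rm SL}_n$ and $s=n$, the ray $(\varpi_1,\dots,\varpi_1)$ attains this bound.

\medskip
\noindent{\bf Example 1: two solutions.}
Let $G={\rm SL}_4$ and $X={\rm Gr}(2,4)^4$. Write $\CC^4=A\oplus A'$ as a sum of two planes, and let $S$ act on them by $t$ and $t^{-1}$. Let $C=(\PP(A)\times\PP(A'))^4$ be the set of quadruples of planes that meet both $A$ and $A'$ in a line.

Four general planes have exactly two common transversal planes, and these are complementary. So, for general $x\in C$, the group $G_x^\circ$ preserves $A$, $A'$ and four lines in each, and equals $S$. The group $W_\tau$ has order two and exchanges $A$ and $A'$. The Schubert problem is $\sigma_1^4=2[{\rm pt}]$, so $\tau$ is tight by Theorem~\ref{thi:toral}. As $S^{W_\tau}$ is finite, $\Face(\tau)$ has dimension $4$. It is the face where each $\nu_i$ is a multiple of $\varpi_2$.

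\medskip
\noindent{\bf Example 2: a problem that is not Levi-movable.}
Let $G={\rm Sp}_4$ and $X=(\PP^3)^3$. Write $\CC^4=A\oplus A'$ as an orthogonal sum of symplectic planes. Let $S$ be a maximal torus of ${\rm Sp}(A')$, with weights $\pm\epsilon$ on $A'$, and let $C=\PP(A)^3$. A general stabilizer is $\{\pm1\}\times{\rm Sp}(A')$, so $\tau$ is admissible, and $W_\tau$ has order two.

Here $G/P=\PP^3$ and the Schubert problem is the intersection of three hyperplanes, so $\deg(\tau,\lambda)=1$. If $\langle\lambda,\epsilon\rangle>0$, the $\beta_i$ are $-\epsilon,-\epsilon,-2\epsilon$ and the $\gamma_i$ are $-\epsilon,-\epsilon,-\epsilon$. The two lists differ, so the Belkale--Kumar coefficient is zero. However,
$$\delta(\tau,\lambda)=\tfrac12+\tfrac12=1,$$
so $\tau$ is tight. It parametrizes the three-dimensional face where each $\nu_i$ is a multiple of $\varpi_1$.

\end{document}
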